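\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ho}{\hat{\omega}}
\newcommand{\hd}{\hat{\partial}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Mo}{M^{\circ}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Construction of non-autonomous Hamiltonian equations of Painlev\'{e} type from algebraically integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that integrable systems can be deformed to equations of Painlev\'{e} type by a general mechanism, which uses neither a Lax pair nor separation of variables. First, we show that an algebraically integrable system with a projective moment map, subject to two mild conditions, has a formal deformation along which its commuting flows become a Frobenius integrable non-autonomous system. Then we consider weighted homogeneous systems with a symplectic form of weight $\ell$. We prove that the Hamiltonians of weight at most $2\ell$ deform to a convergent system with algebraic phase spaces, and that this system has the Painlev\'{e} property. Further, we prove that this deformation is versal. Finally, we apply the results to St\"{a}ckel systems, to Hitchin systems and to their quotients.
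\end{abstract}

\section{Introduction}

Two families of nonlinear Hamiltonian equations behave especially well in the complex domain. One consists of autonomous systems solved by abelian functions, such as many St\"{a}ckel systems and the Hitchin systems. The other consists of non-autonomous systems, such as the Painlev\'{e} and Garnier equations. It has been known since Garnier \cite{Gar} that members of the second family degenerate to members of the first. This paper is about the opposite direction.

Let us describe the two families. On a complex symplectic variety $M$ of dimension $2n$ consider autonomous equations
\begin{equation}
\frac{d\xi}{dt_j}=X_{H_j}(\xi),\qquad j=1,\dots,N. \label{aut}
\end{equation}
They belong to an \emph{algebraically integrable system} if:
\begin{enumerate}
\item The $H_j$ are polynomials in $n$ functions $h_1,\dots,h_n$ in involution.
\item The map $h=(h_1,\dots,h_n)\colon M\to\C^n$ is projective and surjective, with connected fibres. Its general fibre is then an abelian variety.
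\end{enumerate}
Next, let the phase space depend on $t=(t_1,\dots,t_N)$ and on a constant $\hbar$, and consider equations which in local Darboux coordinates read
\begin{equation}
\hbar\frac{d\xi}{dt_j}=X_{\cH_j}(\xi,t),\qquad j=1,\dots,N. \label{non}
\end{equation}
We say that they are of \emph{Painlev\'{e} type} if:
\begin{enumerate}
\item The Frobenius condition
\begin{equation}
\hbar\frac{\partial\cH_j}{\partial t_k}-\hbar\frac{\partial\cH_k}{\partial t_j}+\{\cH_j,\cH_k\}=f_{jk} \label{frob}
\end{equation}
holds with $f_{jk}$ independent of $\xi$.
\item For $\hbar\neq0$, every solution can be continued in the phase space along every path in the space of times. This is the Painlev\'{e} property in its geometric form.
\end{enumerate}

B\l aszak, Marciniak and Doma\'{n}ski \cite{BMD} asked how systems (\ref{non}) can be produced from systems (\ref{aut}). For St\"{a}ckel systems of Benenti class they obtained (\ref{frob}) by adding suitable terms linear in momenta and solving for time-dependent potentials. Isomonodromic Lax pairs, which replace the second condition in their definition, were found in \cite{BDM}. Many other systems have been deformed by turning an isospectral problem into an isomonodromic one \cite{LO,Hur,Chi,BHH}. For $n=1$ no linear problem is needed: Sakai \cite{Sak} and Saito, Takebe and Terajima \cite{STT} derived the Painlev\'{e} equations from rational surfaces and their deformations. Seiberg--Witten theory suggests that a homogeneous system should have one coupling constant for each Hamiltonian of low weight, and for $n=1$ this coupling is the Painlev\'{e} time \cite{BLMST,Cec}. To our knowledge, no general existence theorem has been available for $n>1$.

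The aim of this paper is to prove such a theorem. Under the mild assumptions of Section \ref{sec2}, all flows of an algebraically integrable system have a formal Frobenius integrable deformation, in which none of the first integrals survives. Our main result, Theorem \ref{main}, concerns weighted homogeneous systems with a symplectic form of weight $\ell$. \emph{For every such system, the flows of all Hamiltonians of weight at most $2\ell$ deform to a convergent system of Painlev\'{e} type.} For Hamiltonians of higher weight, and for systems that are not homogeneous, we prove only the formal statement.

We build on several earlier ideas. Deformations of non-compact symplectic varieties are known to be unobstructed when the higher cohomology of the structure sheaf vanishes or comes from topology \cite{KV,Nam}. In our case this cohomology is infinite-dimensional: by a theorem of Matsushita \cite{Mat,Sch} it consists of the differential forms on $\C^n$. The main point of the proof is that moving the class of the symplectic form by $\hbar$ times the polarization turns these forms into the de Rham complex of $\C^n$, which is exact. For Hitchin systems, compare \cite{Sim,FT}. We describe deformations by complex $2$-forms of constant rank, as in \cite{BDV}, and our local model is the semi-flat one (cf.\ \cite{GMN}). Obtaining a connection from the vanishing of a Kodaira--Spencer class is an idea used in \cite{Hit,STT}.

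Section \ref{sec2} recalls algebraically integrable systems. In Section \ref{sec3} we deform the symplectic form and in Section \ref{sec4} the flows. Section \ref{sec5} contains the main theorem and the proof of the Painlev\'{e} property. In Section \ref{sec6} we show that the deformation is versal. Sections \ref{sec7} and \ref{sec8} are devoted to examples. The proofs that belong to algebraic geometry are given in two appendices.

\section{Algebraically integrable systems}\label{sec2}

Let $M$ be an irreducible normal complex variety of dimension $2n$, with an algebraic symplectic form $\omega$ on its smooth locus $\Mo$. Our conventions are $i_{X_f}\omega=-df$ and $\{g,f\}=X_fg$. By an \emph{algebraically integrable system} we mean a projective surjective morphism $h\colon M\to B=\C^n$ with connected fibres and with $\{h_i,h_j\}=0$, such that:
\begin{description}
\item[(A1)] $M$ has rational singularities, and its singular locus has codimension at least $4$ and misses the general fibre of $h$;
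\item[(A2)] $H^1(\Mo,\C)=0$.
\end{description}
Nothing is assumed about the singular fibres.

\begin{remark}\label{mild}
Condition (A1) holds if $M$ is smooth. If $M$ has arbitrary symplectic singularities \cite{Bea}, it holds after passing to a crepant terminalization. Such a model exists by \cite{BCHM} and can be chosen equivariant for a $\C^*$-action. The bound on the codimension is proved in \cite{Nam2}. The singular strata are symplectic \cite{Kal} of dimension less than $2n$, so they do not carry $n$ independent commuting functions and cannot dominate $B$.

Condition (A2) holds if $M$ is unirational. In that case $H^1(\Mo,\C)$ is spanned by logarithmic differentials of invertible regular functions, and these are constant.
\end{remark}

We fix a high power $L$ of an ample line bundle on $M$ and put $S_j=H^0(M,L^j)$. Thus, for $j\geq1$, we have $H^1(M,L^j)=0$ and $S_j$ is spanned by products of elements of $S_1$. Generators of the $\C[h]$-module $S_1$ embed $M$ in the product of $B$ and a projective space. Let $\eta$ be the pull-back of the Fubini--Study form, normalized to represent $c_1(L)$.

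We also fix a small ball $U\subset B$ over which $h$ is smooth, and put $M_U=h^{-1}(U)$. There are action coordinates $a_i$ on $U$, a holomorphic function $F_0(a)$ and real multivalued angles $x_i,y_i$ with single-valued differentials, such that on $M_U$
\begin{equation}
\omega=\sum_i da_i\wedge dy_i+\sum_i dx_i\wedge d\frac{\partial F_0}{\partial a_i},\qquad [\eta]=\Big[\sum_i dx_i\wedge dy_i\Big] \label{aa}
\end{equation}
(see \cite{DM}). Indeed, a Lagrangian section identifies $M_U$ with the quotient of $T^*U$ by a lattice of closed $1$-forms. Using a symplectic basis of its real span, we write a point as $\sum_i(y_i\,da_i-x_i\,db_i)$. The Riemann relations then give $b_i=\partial F_0/\partial a_i$.

We write $\Omega^k(B)$ for holomorphic $k$-forms, and compute $H^k(\Mo,\cO)$ by Dolbeault forms. Put
\[
\varphi(f\,df_1\wedge\dots\wedge df_k)=(-1)^k\,[\,f\;i_{X_{f_1}}\eta\wedge\dots\wedge i_{X_{f_k}}\eta\,].
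\]
A class in $H^1(M_U,\cO)$ is determined by its restrictions to the fibres, and $X_{a_i}$ is the $(1,0)$-part of $\partial/\partial y_i$. Hence (\ref{aa}) gives, on $M_U$,
\begin{equation}
\varphi(da_i)=[\db x_i]. \label{dx}
\end{equation}

\begin{lemma}\label{mats}
For $k=0,1,2$ the maps $\varphi\colon\Omega^k(B)\to H^k(\Mo,\cO)$ and $\varphi\colon\Omega^k(U)\to H^k(M_U,\cO)$ are isomorphisms. In particular, restriction from $\Mo$ to $M_U$ is injective on these cohomology groups.
\end{lemma}

The system is called \emph{homogeneous} if $\C^*$ acts on $M$ in such a way that $\omega$ has weight $\ell>0$ and each $h_i$ has weight $d_i>0$. In this case we take $L$ linearized and $\eta$ invariant under the unit circle. Weights of smooth forms always refer to the action of this circle. Averaging over it gives projections to the weight spaces that commute with $d$ and $\db$. On $k$-forms, $\varphi$ lowers weights by $k\ell$.

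\begin{lemma}\label{unit}
For a homogeneous system, $d_i\geq\ell$ for all $i$.
\end{lemma}

Both lemmas are proved in Appendix A. For smooth $M$, the first one is Matsushita's theorem \cite{Mat,Sch}.

Finally, let $\nu_1,\dots,\nu_r$ be closed $2$-forms whose classes form a basis of the kernel of $H^2(\Mo,\C)\to H^2(M_U,\C)$. Their $(0,2)$-parts are $\db$-exact on $M_U$, and hence on $\Mo$. We may therefore choose them with $\nu_i^{0,2}=0$, and invariant in the homogeneous case. They will give the constant parameters $m_1,\dots,m_r$ of the deformed equations.

\section{Formal deformations of the symplectic form}\label{sec3}

Let $R=\C[[\hbar,\varepsilon]]$, where $\varepsilon$ is a finite set of variables. Denote by $\fn$ its maximal ideal and by $R_k$ the homogeneous polynomials of degree $k$. A \emph{formal form} is a power series in $\hbar,\varepsilon$ whose coefficients are smooth complex forms. We write $\gamma_k$ for the part of degree $k$ of such a series $\gamma$, and $\gamma\in\fn^k$ if the lower parts vanish.

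A closed formal $2$-form $\ho$ on $\Mo$ is \emph{admissible} if $\ho\equiv\omega$ modulo $\fn$ and $\ho-\hbar\eta$ is exact on $M_U$. It is a \emph{formal deformation} if moreover
\begin{equation}
\ho^{n+1}=0, \label{mc}
\end{equation}
and a \emph{$k$-solution} if (\ref{mc}) holds modulo $\fn^{k+1}$. An \emph{equivalence} is a convergent product of operators $\exp\mathcal{L}_v$, where $v\in\fn$ is a formal complex vector field. Equivalences preserve de Rham classes and leading terms. The same notions will be used on $M_U$.

Let $e_1,\dots,e_{2n}$ be a local coframe of type $(1,0)$. Since $\omega$ is nondegenerate, completing the square gives a unique decomposition
\begin{equation}
\ho=\sum_{i<j}c_{ij}\,\hat e_i\wedge\hat e_j+E, \label{square}
\end{equation}
where $\hat e_i-e_i\in\fn$ has type $(0,1)$ and $E\in\fn$ has type $(0,2)$. An admissible form is a $k$-solution exactly when $E\in\fn^{k+1}$, and then
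\[
\ho^{n+1}\equiv(n+1)\,\omega^n\wedge E_{k+1}\pmod{\fn^{k+2}}.
\]
As $\ho$ is closed, $\db E_{k+1}=0$. We obtain an obstruction
\[
o(\ho)=[E_{k+1}]\in H^2(\Mo,\cO)\otimes R_{k+1},
\]
which is invariant under equivalences. We will use two elementary facts.
\begin{enumerate}
\item Adding $d\gamma$ with $\gamma\in\fn^{k+1}$ changes $E_{k+1}$ by $\db\gamma_{k+1}^{0,1}$. So $o(\ho)$ depends only on the de Rham class of $\ho$ and on $\ho$ modulo $\fn^{k+1}$. If it vanishes, an exact correction of degree $k+1$ gives a $(k+1)$-solution.
\item If $\ho$ and $\ho+d\gamma$ are $k$-solutions and $\gamma\in\fn^k$, $k\geq1$, then $\db\gamma_k^{0,1}=0$. We write $[\gamma_k^{0,1}]=\varphi(\alpha)$ and call $\alpha$ the \emph{symbol} of $\gamma$. If $\alpha=0$, then $\gamma_k=du+i_v\omega$ for some $u$ and $v$, so the two forms are equivalent modulo $\fn^{k+1}$.
\end{enumerate}

On $M_U$ there are explicit solutions. For $F\in\cO(U)[[\hbar,\varepsilon]]$ with $F\equiv F_0$ modulo $\fn$, put $F_i=\partial F/\partial a_i$ and
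\[
P_i=a_i+\hbar x_i,\qquad Q_i=y_i-\frac{F_i(a+\hbar x)-F_i(a)}{\hbar}.
\]
Since $\sum da_i\wedge dF_i(a)=\sum dP_i\wedge dF_i(P)=0$, we have
\begin{equation}
\omega_F:=\sum_i\big(da_i\wedge dy_i+dx_i\wedge dF_i(a)+\hbar\,dx_i\wedge dy_i\big)=\sum_i dP_i\wedge dQ_i. \label{model}
\end{equation}
Thus $\omega_F$ is a formal deformation on $M_U$. We call it a \emph{model}.

\begin{lemma}\label{key}
Let $\ho$ be a $k$-solution on $\Mo$, where $k\geq1$.
\begin{description}
\item[(i)] On $M_U$, the form $\ho$ is equivalent to a model modulo $\fn^k$. A formal deformation is equivalent on $M_U$ to a model.
\item[(ii)] We have $o(\ho)=\hbar\,\varphi(\sigma)$ for a closed form $\sigma\in\Omega^2(B)\otimes R_k$.
\item[(iii)] If $\ho+d\gamma$ is a $k$-solution and $\gamma\in\fn^k$ has symbol $\alpha$, then $o(\ho+d\gamma)=o(\ho)-\hbar\,\varphi(d\alpha)$.
\end{description}
\end{lemma}

\begin{proof}
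Suppose that the first statement of (i) holds for $k$, as it does for $k=1$. After an equivalence we have $\ho=\omega_F+d\gamma'$ on $M_U$, with $\gamma'\in\fn^k$. Let $\alpha'=\sum\alpha_i\,da_i$ be the symbol of $\gamma'$ and put $\alpha_{ij}=\partial\alpha_i/\partial a_j$. By (\ref{dx}), the form $\sum\alpha_i\,dx_i$ has the same symbol. Hence $\ho$ is equivalent, modulo $\fn^{k+1}$, to
\begin{equation}
\omega_F+\sum_i d\alpha_i\wedge dx_i
=\sum_j dP_j\wedge\Big(dQ_j+\sum_i\alpha_{ij}\,dx_i\Big)-\hbar\sum_{i,j}\alpha_{ij}\,dx_j\wedge dx_i. \label{calc}
\end{equation}
The first sum on the right has zero $(n+1)$st power, and the second has degree $k+1$. Therefore
\begin{equation}
o(\ho)|_{M_U}=-\hbar\,\varphi(d\alpha'). \label{obs}
\end{equation}
By Lemma \ref{mats}, $o(\ho)$ corresponds to a holomorphic $2$-form on $B$. By (\ref{obs}) this form is closed and divisible by $\hbar$ on $U$, hence everywhere. This gives (ii). Adding $d\gamma$ adds $\alpha$ to $\alpha'$, which gives (iii).

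If $\ho$ is a $(k+1)$-solution, (\ref{obs}) shows that $\alpha'=dG$ on $U$. Then (\ref{calc}) is the model $\omega_{F-G}$, and (i) holds for $k+1$. The corrections have increasing degrees, so for a formal deformation they converge.
\end{proof}

From now on the variables $\varepsilon$ are $m_1,\dots,m_r,t_1,\dots,t_N$, unless stated otherwise.

\begin{theorem}\label{exist}
For any polynomials $H_1,\dots,H_N$ on $B$ there is a formal deformation
\begin{equation}
\ho=\omega+\hbar\eta+\sum_{i=1}^r m_i\nu_i+d\beta,\qquad\beta\in\fn, \label{def}
\end{equation}
in which the coefficient of $t_j$ in $\beta_1$ has symbol $dH_j$. If the system and the $H_j$ are homogeneous, assign the weights
\begin{equation}
\wt\hbar=\wt m_i=\ell,\qquad \wt t_j=2\ell-\wt H_j. \label{weights}
\end{equation}
Then $\beta$ can be chosen of weight $\ell$, with no term in $\hbar$ in $\beta_1$.
\end{theorem}

\begin{proof}
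Start with $\beta=\sum t_j\beta^{(j)}$, where $\beta^{(j)}$ is a $(0,1)$-form representing $\varphi(dH_j)$. This gives a $1$-solution. A $k$-solution is improved in three steps.
\begin{enumerate}
\item Write $o(\ho)=\hbar\varphi(\sigma)$ by Lemma \ref{key}(ii). Since $B=\C^n$, we can solve $\sigma=d\alpha$ on $B$.
\item Add to $\beta$ a $(0,1)$-form of degree $k$ representing $\varphi(\alpha)$. By Lemma \ref{key}(iii), the obstruction now vanishes.
\item Correct $\beta$ in degree $k+1$ to get a $(k+1)$-solution.
\end{enumerate}
Each degree is changed at most twice, so the procedure converges. For $k=1$, the coefficient of $t_j$ in the form $\alpha'$ of (\ref{obs}) is $dH_j$. So $\sigma$ does not involve $t$, and we choose $\alpha$ independent of $t$.

In the homogeneous case, averaging makes all choices homogeneous, and $\sigma$ has weight $2\ell$. For $k=1$ the coefficient of $\hbar$ in $\sigma$ is a $2$-form of weight $\ell$ on $B$. It vanishes by Lemma \ref{unit}, so we can also choose this $\alpha$ independent of $\hbar$.
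\end{proof}

\section{Frobenius integrable deformations of algebraically integrable systems}\label{sec4}

Let $\ho$ be a formal deformation, with arbitrary variables $\varepsilon$. The formal forms $\theta$ with $\ho^n\wedge\theta=0$ constitute a differential ideal $\cJ$. It is generated by the $\hat e_i$ of (\ref{square}), and its $1$-forms are the contractions $i_v\ho$. The quotient by $\cJ$ is the algebra of formal forms of type $(0,*)$. It has an induced differential $\hd$, equal to $\db$ modulo $\fn$.

Functions with $\hd f=0$ will be called \emph{holomorphic}. They form a sheaf $\hat\cO$. By the Dolbeault lemma, local coordinates on $\Mo$ lift to $\hat\cO$, and in such coordinates $\ho$ is a holomorphic symplectic form depending on the parameters. Thus $\hat\cO$ is a flat Poisson deformation of $\cO$.

\begin{problem}
Lift the derivations $\hbar\,\partial/\partial t_j$ to commuting derivations of $\hat\cO$ that preserve the Poisson bracket.
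\end{problem}

The solution rests on the following lemma.

\begin{lemma}\label{coh}
Let $\ho$ be a formal deformation on $\Mo$.
\begin{description}
\item[(i)] Each $f\in\cO(B)$ has a lift $\tilde f$ with $\hd\tilde f=-\hbar\theta_f$, where $\hd\theta_f=0$ and the class of $\theta_f$ modulo $\fn$ is $\varphi(df)$. Global functions that are holomorphic modulo $\hbar$ are in involution modulo $\hbar$.
\item[(ii)] If $\hd u\in\fn^{k+2}$, then $u$ is congruent to an element of $R$ modulo $\fn^{k+1}$. In particular, $H^0(\Mo,\hat\cO)=R$.
\item[(iii)] If $\theta$ is a $1$-form with $\hd\theta=0$, its class modulo $\fn$ is $\varphi(dH)$ for some $H\in\cO(B)$. There is a function $G\equiv H$ modulo $\fn$ with $\hd G+\hbar\theta=0$.
\end{description}
\end{lemma}

\begin{proof}
(i) On $M_U$ we may assume that $\ho=\omega_F$. First put $\hbar=0$. Then the $a_i=P_i$ are holomorphic. Since $\cO(M_U)=\cO(U)$, induction on $k$ shows that a function on $M_U$ which is holomorphic modulo $\fn^k$ is a series $g(a,\varepsilon)$ modulo $\fn^k$. The obstruction to extending it by one more order therefore vanishes on $M_U$, and by Lemma \ref{mats} the same holds on $\Mo$. So $f$ has a holomorphic lift at $\hbar=0$. The bracket of two global holomorphic functions vanishes on $M_U$, and hence everywhere.

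Now restore $\hbar$ and define $\theta_f$ by $\hd\tilde f=-\hbar\theta_f$. Clearly $\hd\theta_f=0$. On $M_U$ we have $\tilde f=g(a,\varepsilon)+\hbar u$ with $u$ single-valued, while $g(a+\hbar x,\varepsilon)$ is holomorphic. Thus $\theta_f\equiv\sum(\partial f/\partial a_i)\,\db x_i-\db u$ modulo $\fn$, and (\ref{dx}) identifies its class. We extend the notation $\tilde f,\theta_f$ linearly to $f\in\cO(B)\otimes R_j$.

(ii) Suppose that $u\in\fn^j$ with $j\leq k$. Then $f=u_j$ lies in $\cO(B)\otimes R_j$. We have $u-\tilde f\in\fn^{j+1}$ and $\hd(u-\tilde f)\equiv\hbar\theta_f$ modulo $\fn^{j+2}$. Hence $\varphi(df)=0$ and $f\in R_j$. We subtract $f$ from $u$ and repeat.

(iii) Suppose that $\theta\in\fn^k$, and write $[\theta_k]=\varphi(\alpha)$ with $\alpha=\sum g_i\,dh_i$. For some function $u$ of degree $k$, the form
\[
\theta'=\theta-\sum_i\tilde g_i\,\theta_{h_i}-\hd u
\]
lies in $\fn^{k+1}$. So the part of degree $k+1$ of $\hd\theta'=\hbar\sum\theta_{g_i}\wedge\theta_{h_i}$ is $\db$-exact. This means that $\varphi(d\alpha)=0$. Therefore $\alpha=df^{(k)}$ on $B$, and $\theta-\theta_{f^{(k)}}-\hd u^{(k)}\in\fn^{k+1}$ for some $u^{(k)}$ of degree $k$. Iterating from $k=0$, we get $\theta=\sum_k(\theta_{f^{(k)}}+\hd u^{(k)})$. We take $H=f^{(0)}$ and $G=\sum_k(\tilde f^{(k)}-\hbar u^{(k)})$.
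\end{proof}

\begin{theorem}\label{flat}
Let $\ho$ be any formal deformation of the form (\ref{def}). For each $j$ there is a unique Poisson derivation $D_j$ of $\hat\cO$ that lifts $\hbar\,\partial/\partial t_j$. The symbol of the coefficient of $t_j$ in $\beta_1$ is an exact form $dH_j$, and
\[
D_j\equiv X_{H_j}\pmod{\fn},\qquad [D_j,D_k]=0,\qquad D_j\tilde h_i\equiv0\pmod{\hbar}.
\]
\end{theorem}

\begin{proof}
Write $\partial_j=\partial/\partial t_j$. Differentiating (\ref{mc}) gives $\ho^n\wedge d\partial_j\beta=0$, so $\partial_j\beta$ defines a $\hd$-closed form. Lemma \ref{coh}(iii) provides $H_j$ and $G_j\equiv H_j$ with $dG_j+\hbar\,\partial_j\beta\in\cJ$. Hence there is a formal vector field $v_j$ such that
\[
i_{v_j}\ho=-dG_j-\hbar\,\partial_j\beta.
\]
Put $D_j=\hbar\,\partial_j+v_j$. Then $\mathcal{L}_{D_j}\ho=\hbar\,d\partial_j\beta+di_{v_j}\ho=0$, so $D_j$ preserves $\hat\cO$ and its bracket. Modulo $\hbar$ it is the Hamiltonian vector field of $G_j$. With Lemma \ref{coh}(i), this gives both congruences.

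An $R$-linear Poisson derivation corresponds to a closed holomorphic $1$-form. By (A2) this form has a primitive, which lies in $R$ by Lemma \ref{coh}(ii). So the derivation is zero. This proves the uniqueness of $D_j$ and the vanishing of $[D_j,D_k]$.
\end{proof}

In local Darboux coordinates, $D_j=\hbar\,\partial_j+X_{\cH_j}$ with $\cH_j\equiv H_j$ modulo $\fn$, and $[D_j,D_k]=0$ is the condition (\ref{frob}). Theorems \ref{exist} and \ref{flat} thus deform any finite set of flows of the system, for example those of $h_1,\dots,h_n$, to a formal Frobenius integrable system. By Lemma \ref{coh}(ii), none of the integrals $h_i$ extends to the deformed phase space.

\section{Painlev\'{e}-type deformations of homogeneous systems}\label{sec5}

We now turn from formal series to differential equations.

\begin{problem}
Realize the deformation of Section \ref{sec4} by a family of algebraic varieties, and decide whether the resulting equations have the Painlev\'{e} property.
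\end{problem}

Let the system be homogeneous. Let $H_1,\dots,H_N$ be a homogeneous basis of the polynomials in $h$ of weight at most $2\ell$ without constant term. The weights (\ref{weights}) are then non-negative. We denote by $\tau$ the times of weight zero, and by $z$ all the parameters of positive weight, including $\hbar$ and $m$. The space of times is $T=\Delta\times\C^{N'}$, where $\tau$ ranges over a small polydisc $\Delta$ around $0$, and $N'$ is the number of times of positive weight.

\begin{theorem}\label{main}
For every homogeneous algebraically integrable system there is a flat $\C^*$-equivariant family $\cM\to\C_\hbar\times\C^r_m\times T$ with the following properties.
\begin{description}
\item[(i)] The fibres are quasi-projective and Poisson, and the fibre over $0$ is $M$. Each fibre is smooth and symplectic outside a closed subset of codimension at least $4$, which is empty if $M$ is smooth. The Taylor expansion of the family along $\Mo$ is a homogeneous formal deformation (\ref{def}).
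\item[(ii)] The fields $\hbar\,\partial/\partial t_j$ have commuting lifts $D_j$ to $\cM$ that preserve the bracket, and $D_j|_M=X_{H_j}$. The $h_i$ extend to homogeneous regular functions $\tilde h_i$ on $\cM\cap\{\hbar=0\}$, annihilated by all $D_j$.
\item[(iii)] Fix $\hbar\neq0$ and any $m$. The solution of the resulting system (\ref{non}) through any point of any fibre is a holomorphic section $T\to\cM$.
\end{description}
The family, its bracket and the $D_j$ are holomorphic in $\tau$ and algebraic in all other variables.
\end{theorem}

In particular, if there are no Hamiltonians of weight exactly $2\ell$, the whole system is algebraic. Every rational function of a solution is then meromorphic on $\C^N$, whenever it is defined.

Parts (i) and (ii) are proved in Appendix B. There $\cM$ is obtained as a closed invariant subspace
\begin{equation}
\cM\subset W\times\Delta\times\{z\},\qquad W=\{[s:u]\;:\;s\neq0\}, \label{emb}
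\end{equation}
where $W$ is open in a projective space with two groups of homogeneous coordinates, $s$ and $u$. Every coordinate $u$ has greater weight than every coordinate $s$, and $u=0$ on $h^{-1}(0)\subset M$.

\begin{proof}[Proof of (iii)]
Let $Z=\{u=0,\ z=0\}$. Along each orbit of $\mathbb{R}_{>0}$ outside $Z$, the function $|u|^2/|s|^2+|z|^2$ increases from $0$ to $\infty$ with positive derivative. Let $\Sigma$ be the set where it equals $1$, and let $\rho$ be the smooth function of weight $1$ that equals $1$ on $\Sigma$. In this proof, weights refer to $\mathbb{R}_{>0}$. The sets $\{c\leq\rho\leq C\}$, with $c>0$, are compact over compact subsets of $\Delta$.

We first extend the integrals $\tilde h_k$ smoothly. On the affine chart $s_i\neq0$ of $\cM$, lift $\tilde h_k$ to a regular function $h_{ki}$ of weight $d_k$. By (ii), the functions $h_{ki}-h_{ki'}$ and $D_jh_{ki}$ are divisible by $\hbar$. Take a smooth partition of unity $\chi_i$ on $\Sigma$ subordinate to these charts, extend it with weight $0$, and put
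\[
g_k=\sum_i\chi_i\,h_{ki}\qquad\text{on }\cM\setminus Z.
\]
On the chart $s_i\neq0$, the difference $g_k-h_{ki}$ is $\hbar$ times a smooth function. Hence $D_jg_k/\hbar$ and $\overline{D_j}g_k/\hbar$ are locally bounded on $\cM\setminus Z$, also near $\hbar=0$. Since $D_j$ has weight $\ell-\wt t_j$, they have weight $d_k-\wt t_j$. Therefore, over a compact subset of $\Delta$,
\begin{equation}
|D_jg_k|+|\overline{D_j}g_k|\leq C\,|\hbar|\,\rho^{\,d_k-\wt t_j}. \label{est}
\end{equation}

Let $e$ be a common multiple of the $d_k$ and the $\wt z_a$, and put
\[
\Phi=\sum_k|g_k|^{2e/d_k}+\sum_a|z_a|^{2e/\wt z_a}.
\]
At $\tau=0$, the equation $\Phi=0$ would force $z=0$ and $h=0$, and hence $u=0$. So $\Phi>0$ on $\cM\cap\Sigma\cap\{\tau=0\}$. After shrinking $\Delta$ once, we have $c\rho^{2e}\leq\Phi\leq C\rho^{2e}$ on $\cM\setminus Z$, with $c>0$.

Now follow a solution along a smooth path $t(\sigma)$, $0\leq\sigma\leq1$, in $T$. Along it $\rho^\ell\geq|\hbar|>0$. As $\wt t_j\geq0$, the estimate (\ref{est}) gives $|dg_k/d\sigma|\leq C\rho^{d_k}$, and likewise $|dz_a/d\sigma|\leq C\rho^{\wt z_a}$. Here the constants depend on $\hbar$ and on the path. Thus
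\[
|d\Phi/d\sigma|\leq C\,\Phi .
\]
By Gronwall's inequality the solution stays in a compact subset of $\cM$, so it continues to the end of the path. This includes singular points, since $D_j$ is locally the restriction of an ambient vector field preserving the ideal of $\cM$. The $D_j$ commute and $T$ is simply connected, so the continuation is single-valued.
\end{proof}

\section{Equivalence of deformations}\label{sec6}

The construction involved many choices. We now show that they do not matter, and that no time of non-negative weight has been missed.

\begin{theorem}\label{versal}
Let $\ho$ be the Taylor expansion of the family in Theorem \ref{main}. Let $\ho'$ be a formal deformation of weight $\ell$ over $R'=\C[[\hbar,\varepsilon]]$, where $\wt\hbar=\ell$ and the variables $\varepsilon$ have non-negative weights. Then $\ho'$ is equivalent to the pull-back of $\ho$ by a weight-preserving substitution $m=m(\hbar,\varepsilon)$, $t=t(\hbar,\varepsilon)$.
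\end{theorem}

\begin{proof}
We have $[\omega]=0$, because $\omega$ has non-zero weight. By admissibility, $[\ho']=\hbar[\eta]+\sum m_i(\hbar,\varepsilon)[\nu_i]$, and this defines the substitution for $m$.

We construct $t(\hbar,\varepsilon)$ by induction, starting from $t=0$. Suppose that, after an equivalence, $\ho'$ differs from the pull-back of $\ho$ by $d\gamma$, with $\gamma\in\fn^k$ of weight $\ell$. Both forms satisfy (\ref{mc}), so the symbol of $\gamma$ is closed by Lemma \ref{key}(iii). It equals $dH$, where $H\in\cO(B)\otimes R'_k$ has weight $2\ell$ and vanishes at $0\in B$. All weights in $R'$ are non-negative, so $H=\sum c_jH_j$ with $c_j\in R'_k$ of weight $\wt t_j$. Replace $t_j(\hbar,\varepsilon)$ by $t_j(\hbar,\varepsilon)+c_j$. By Theorem \ref{flat} the symbol becomes zero, and the two forms become equivalent modulo $\fn^{k+1}$.
\end{proof}

\begin{remark}
Admissibility is essentially forced by the problem. Consider any homogeneous formal family with parameters $\hbar$ (of weight $\ell$) and $t$, in which the fields $\hbar\,\partial/\partial t_j$ have Poisson lifts. The class of its symplectic form does not depend on $t$, so it equals $\hbar\kappa$ with $\kappa\in H^2(\Mo,\C)$. Suppose that restriction of $H^2(\Mo,\C)$ to the general fibre has rank one. If $\kappa$ restricts to zero, all the $h_i$ extend to commuting functions. This is Lemma \ref{coh}(i), with $\hbar$ regarded as one of the variables $\varepsilon$. Otherwise the family is admissible after rescaling $\hbar$.
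\end{remark}

\section{Deformations of St\"{a}ckel systems, Hitchin systems and their quotients}\label{sec7}

\begin{example}\label{stackel}
Let $2\leq p<q$ be coprime, and consider the separation curve
\begin{equation}
\mu^p=\lambda^q+\sum h_{ij}\lambda^i\mu^j,\qquad i,j\geq0,\quad (i+1)p+(j+1)q<pq. \label{curve}
\end{equation}
There are $n=(p-1)(q-1)/2$ coefficients. Requiring the curve to pass through $n$ points $(\lambda_k,\mu_k)$ defines a St\"{a}ckel system with Hamiltonians $h_{ij}$.

Its phase space is completed in the standard way. Put $\zeta=\lambda^a\mu^b$, where $ap+bq=-1$, and glue to the $(\lambda,\mu)$-plane the chart $\{(\zeta,w):1+w\zeta^{p+q+1}\neq0\}$ by
\begin{equation}
\mu^p/\lambda^q=1+w\zeta^{p+q+1}. \label{glue}
\end{equation}
The form $d\mu\wedge d\lambda$ is symplectic on the resulting surface. In it the curves (\ref{curve}) are complete and integral, of arithmetic genus $n$, and they form an open subset of the Hilbert scheme. Their relative compactified Jacobian $M$ of degree $n$ is projective over $\C^n$, with irreducible fibres \cite{AIK}. As a moduli space of simple sheaves it is smooth and symplectic, and its form extends $\sum d\mu_k\wedge d\lambda_k$ \cite{Muk,DM,Hur2}. It is rational, so (A2) holds.

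With $\wt\lambda=p$ and $\wt\mu=q$ we get $\ell=p+q$ and $\wt h_{ij}=pq-ip-jq>\ell$. Theorem \ref{main} therefore deforms the flows of those $h_{ij}$ for which
\[
(i+2)p+(j+2)q\geq pq.
\]
This includes all $n$ flows exactly when $(p-2)(q-2)\leq4$, that is, for $p=2$ and for $(p,q)=(3,4),(3,5)$.

For $p=2$ we have a system of Benenti class, and the times have weights $4,6,\dots,2n+2$. These are the weights of the times in the corresponding systems of \cite{BMD}. The quasi-St\"{a}ckel terms introduced there fall short of homogeneity by $\ell=2n+3$, so they are terms of order $\hbar$.
\end{example}

\begin{example}
Let $M$ be the moduli space of stable trace-free Higgs bundles of rank $k\geq2$, with fixed determinant of degree prime to $k$, on a curve of genus $g\geq2$. It is smooth and unirational, with $\ell=1$ and Hamiltonians of weights $2,\dots,k$. Theorem \ref{main} gives $3g-3$ times of weight zero, in agreement with the moduli of the curve in the theory of isomonodromic deformations. Theorems \ref{exist} and \ref{flat} extend these flows, formally, to a Frobenius integrable system containing all the higher Hitchin Hamiltonians.
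\end{example}

\begin{example}
The hypotheses survive operations that need not preserve a given Lax representation. Let a finite group $\Gamma$ act on a homogeneous system, preserving $\omega$ and commuting with $\C^*$. If $B/\Gamma\cong\C^n$, a crepant terminalization of $M/\Gamma$ is again a homogeneous system, by Remark \ref{mild}. Its exceptional divisors can give new parameters $m_i$.

For instance, take semistable $SL_2$ Higgs bundles on a hyperelliptic curve of genus $3$. Their moduli space is unirational and has symplectic singularities \cite{Tir}. The hyperelliptic involution acts on $B=\C^6$ as a reflection, so the quotient has Hamiltonians of weights $2,2,2,2,2,4$. On the moduli space of bundles it is the covering involution of a ramified double cover of a quadric \cite{DR}. It therefore has a fixed component of codimension $2$ in the space of Higgs bundles. The corresponding exceptional divisor misses the general fibre, and its class is non-zero because it has degree $-2$ on the contracted curves. Theorem \ref{main} gives a $12$-dimensional system of Painlev\'{e} type, with five times and a free parameter attached to this divisor. We do not know a Lax pair for it when this parameter is non-zero.
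\end{example}

\section{Systems with one degree of freedom and Painlev\'{e} equations}\label{sec8}

For $(p,q)=(2,3)$ the deformation of Example \ref{stackel} can be written down. Put $\zeta=\lambda/\mu$ and replace (\ref{glue}) by
\[
\mu^2/\lambda^3=1+t\zeta^4-\hbar\zeta^5+w\zeta^6.
\]
The form $\mu\,d\lambda$ has residue $\hbar$ along $\zeta=0$. So the class of the symplectic form is a fixed non-zero multiple of $\hbar[\eta]$. Let
\[
\cH=\mu^2-\lambda^3-t\lambda,\qquad D=\hbar\,\partial_t+2\mu\,\partial_\lambda+(3\lambda^2+t)\,\partial_\mu.
\]
Near $\zeta=0$ the functions $\zeta$ and $\cH+\hbar/\zeta=w+O(\zeta)$ are coordinates, and
\[
D\zeta=-1+O(\zeta^4),\qquad D(\cH+\hbar/\zeta)=O(\zeta^2).
\]
Thus $D$ is regular on the whole family, while $\cH$ is regular only for $\hbar=0$. The flow of $D$ is the first Painlev\'{e} equation, $\hbar^2\lambda_{tt}=6\lambda^2+2t$.

More generally, the homogeneous elliptic surfaces over $\C$ with central fibre of Kodaira type $II$, $III$, $IV$, $I_0^*$, $IV^*$, $III^*$, $II^*$ have
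\[
d_1/\ell=\tfrac65,\ \tfrac43,\ \tfrac32,\ 2,\ 3,\ 4,\ 6.
\]
In the first four cases Theorem \ref{main} gives one time and $r=0,1,2,4$ parameters, as for $P_I$, $P_{II}$, $P_{IV}$ and $P_{VI}$. In the last three cases there is no time, in agreement with \cite{Sak}. The autonomous limits of $P_{III}$ and $P_V$ are not homogeneous, and only Theorems \ref{exist} and \ref{flat} apply to them.

\appendix
\section*{Appendix A}

In this appendix we prove Lemmas \ref{mats} and \ref{unit}.

\begin{proof}[Proof of Lemma \ref{mats}]
By normality, each $X_{h_i}$ is a derivation of $\cO_M$. If $g_{ab}$ are transition functions of $L$, the cocycle $X_{h_i}(g_{ab})/g_{ab}$ represents a fixed non-zero multiple of $\varphi(dh_i)$. Taking cup products, we see that $\varphi$ comes from algebraic maps
\[
\varphi^k\colon\Omega_B^k\to R^kh_*\cO_M.
\]
They are isomorphisms where $h$ is smooth, because $L$ polarizes the abelian fibres. This proves the statement about $U$.

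The form $\omega^n$ trivializes the canonical sheaf of $M$, and the singularities are rational. So $R^kh_*\cO_M$ is a higher direct image of the canonical sheaf of a resolution. By Koll\'{a}r's theorem \cite{Kol} it is torsion-free. In particular it vanishes for $k>n$.

Duality gives a trace map $\operatorname{tr}\colon R^nh_*\cO_M\to\Omega_B^n$. Over the smooth fibres it is, up to a constant, multiplication by $\omega^n$ followed by integration. Evaluating in the frame $X_{h_1},\dots,X_{h_n}$, we find that $\operatorname{tr}\circ\varphi^n$ is multiplication by a fixed non-zero multiple of $\int_{h^{-1}(b)}\eta^n$. This is a non-zero constant. Hence the pairing $(\theta,\alpha)\mapsto\operatorname{tr}(\theta\cup\varphi^{n-k}\alpha)$ defines a map
\[
R^kh_*\cO_M\to\mathcal{H}om(\Omega_B^{n-k},\Omega_B^n)=\Omega_B^k,
\]
a multiple of which is left inverse to $\varphi^k$. The cokernel of $\varphi^k$ is then a torsion direct summand of a torsion-free sheaf, so it is zero.

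Relative GAGA and Cartan's Theorem B now give $\Omega^k(B)\cong H^k(M^{\mathrm{an}},\cO)$. Finally we use Scheja's theorem \cite[Ch.~II]{BS}: on a Cohen--Macaulay space, removing an analytic subset of codimension at least $4$ does not change $H^0$, $H^1$ or $H^2$ of a locally free sheaf.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unit}]
On a smooth fibre $h^{-1}(b)$ take the translation-invariant K\"{a}hler metric in the class $[\eta]$. Let $\psi(b)>0$ be the squared length of $X_{h_i}$ in this metric. The action of $\C^*$ preserves $[\eta]$, and $X_{h_i}$ has weight $d_i-\ell$. Hence $\psi(c\cdot b)=|c|^{2(d_i-\ell)}\psi(b)$.

On the other hand, $\psi(b)$ is the Haar average over the fibre of the squared $\eta$-length of $X_{h_i}$, which is a continuous function on $M$. Since $h$ is proper, $\psi$ is bounded near $0\in B$. Letting $c\to0$ gives $d_i\geq\ell$.
\end{proof}

\section*{Appendix B}

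In this appendix we prove parts (i) and (ii) of Theorem \ref{main}. Let $\ho$ be the homogeneous deformation of Theorem \ref{exist}. Let $A=\C[[\tau]][z]$ be the span of the homogeneous elements of $R$. The $D_j$ are homogeneous by uniqueness, and we choose the $\tilde h_i$ homogeneous.

\medskip\noindent\emph{Step 1. The polarization deforms.}
Let $\nabla$ be the Chern connection of $L$, with curvature $-2\pi i\eta$. The formal connection $\nabla-2\pi i\,\partial\beta/\partial\hbar$ is invariant, and it reduces to $\nabla$ by Theorem \ref{exist}. Its curvature is $-2\pi i\,\partial\ho/\partial\hbar$, which lies in $\cJ$ by (\ref{mc}). It therefore induces a deformation of the Dolbeault complex of $L$. The holomorphic sections form an equivariant invertible $\hat\cO$-module $\hat L$ lifting $L$. Steps 2 and 3 use only the existence of such a module.

\medskip\noindent\emph{Step 2. The ring of sections.}
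Let $j\geq1$. By Scheja's theorem and relative GAGA, $H^1(\Mo,L^j)=0$, and the homogeneous holomorphic sections of $L^j$ on $\Mo$ span $S_j$. So every homogeneous element of $S_j$ lifts, order by order, to a homogeneous section of $\hat L^j$. Let $\cS_j$ be the span of all homogeneous sections of $\hat L^j$.

The weight spaces of $S_j$ are finite-dimensional, and the weights are bounded below. Successive approximation shows that homogeneous lifts of any homogeneous basis of $S_j$ form an $A$-basis of $\cS_j$. An element of weight $w$ involves only basis elements of weight at most $w$. The same argument at $\hbar=0$ identifies $\cS_j/\hbar\cS_j$ with the span of the homogeneous sections modulo $\hbar$. The ring $\cS=A\oplus\bigoplus_{j\geq1}\cS_j$ is a domain, as one sees from leading terms.

Choose $w_0$ such that $S_1$ is generated over $\C[h]$ in weights at most $w_0$. Let $s=(s_i)$ be a homogeneous basis of this part of $S_1$. Let $u$ be a homogeneous basis of the part with weights in $(w_0,\,w_0+1+\max d_i]$. The sections $u$ vanish on $h^{-1}(0)$.

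We claim that every element of $S_j$ of weight at most $j(w_0+1)$ is a polynomial in $s,u$. It suffices to consider a product of $j$ factors $s_i$ and a monomial in $h$. Absorb the factors $h_k$ one at a time, each into that one of the $j$ factors which has the least current weight. This least weight never exceeds $w_0+1$, so all factors remain in the span of $s,u$. This proves the claim.

Lift $s,u$ to $\cS_1$, keeping the notation. By the description of bases above, the claim also holds in $\cS_j$, with coefficients in $A$. It applies to $s_i^k\sigma$ for any homogeneous $\sigma\in\cS_j$ and large $k$.

\medskip\noindent\emph{Step 3. The family over $A$.}
Let $\cS_{(i)}$ be the part of degree zero of $\cS[s_i^{-1}]$. By Step 2 it is generated over $A$ by the ratios $s/s_i$ and $u/s_i$. So the spectra of these rings glue to a closed invariant subscheme $\cM_A\subset W\times\operatorname{Spec}A$. Each $\cS_{(i)}$ is a direct limit of the free modules $\cS_j$. Hence $\cM_A$ is flat over $A$, and its central fibre is $M$. The ring $\cS_{(i)}$ embeds in the sections of $\hat\cO$ over $\{s_i\neq0\}$, and the same holds modulo $\hbar$.

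For $\sigma,\sigma'\in\cS_1$, the Leibniz rule in a local frame shows that
\[
s_i^3\{\sigma/s_i,\sigma'/s_i\}\in\cS_3,\qquad s_i^2D_j(\sigma/s_i)\in\cS_2 .
\]
Also $s_i\tilde h_k\in\cS_1/\hbar\cS_1$. Thus the bracket, the $D_j$ and the $\tilde h_k$ are algebraic, and they satisfy the identities of Theorem \ref{flat}. If there are no times of weight zero, we take $\cM=\cM_A$ and pass to Step 5.

\medskip\noindent\emph{Step 4. Convergence in $\tau$.}
We first recall how an analytic symplectic family near $\Mo$ gives a formal form. Trivialize it smoothly and equivariantly near $\Mo$, expand the symplectic forms of the fibres in the parameters, and set the conjugate parameters equal to zero. The result is closed and satisfies (\ref{mc}), and its sheaf $\hat\cO$ is the completed structure sheaf. Its integrals over compact $2$-cycles in $\Mo$ are the Taylor series of the periods of the family, which are holomorphic functions. The de Rham class of such a form depends only on $\hat\cO$ and its bracket, since the holomorphic de Rham complex of $\hat\cO$ resolves the constant sheaf.

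By Popescu's theorem \cite{Pop}, $\C[[\tau]]$ is a filtered direct limit of smooth $\C$-algebras. So $\cM_A$ with its bracket is the pull-back of a flat invariant Poisson family in $W\times Y\times\{z\}$, where $Y$ is a smooth affine variety, along a formal map $y=\hat y(\tau)$.

The periods of this family over a basis of $H_2(\Mo,\C)$ are holomorphic near $(\hat y(0),0)$ and have weight $\ell$. They are therefore polynomials in $z$, with coefficients holomorphic in $y$. The condition that they equal the periods of $\hbar\eta+\sum m_i\nu_i$ is a finite system of analytic equations for $y$, and $\hat y(\tau)$ solves it. By Artin's theorem \cite{Art}, a formal solution of analytic equations can be approximated to any order by a convergent one. Take a convergent solution $y(\tau)\equiv\hat y(\tau)$ modulo $(\tau)^2$, and let $\cM$ be the corresponding family over $\C\{\tau\}[z]$.

The Taylor expansion of $\cM$ is a homogeneous formal deformation (\ref{def}). Theorem \ref{flat} provides derivations $D_j'$ and functions $\tilde h_k'$ for it. The old and new families coincide modulo $\fn^2$, where $D_j'-D_j$ is an $R$-linear Poisson derivation. By (A2) and Lemma \ref{coh}(ii) with $k=0$, this difference vanishes modulo $\fn$. So $D_j'\equiv X_{H_j}$.

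Apply Steps 2 and 3 to this deformation, with the line bundle $\cO(1)$ and the coordinates $s,u$. We obtain a flat closed subscheme of $\cM\otimes A$ with the same central fibre. Its ideal vanishes along that fibre by Nakayama's lemma. Every non-empty closed invariant subset of $W\times\operatorname{Spec}A$ meets $\{u=0,\ z=0\}$, which is proper over $\C[[\tau]]$, and hence meets the central fibre. So the ideal is zero, and the $D_j'$ and $\tilde h_k'$ are algebraic over $A$.

It remains to descend them. A Poisson lift of $\hbar\,\partial/\partial t_j$ is given by its values on the coordinates of finitely many affine charts. Compatibility with the defining equations, the gluing and the bracket is an inhomogeneous linear system over $\C\{\tau\}$. It has a unique solution after the faithfully flat extension $\C\{\tau\}\subset\C[[\tau]]$, so this solution is defined over $\C\{\tau\}$. Similarly, the restriction map from regular functions of weight $d_k$ on $\cM\cap\{\hbar=0\}$ to those on $M$ is surjective after this extension, and hence before it. Only finitely many convergent series are involved, and we choose $\Delta$ on which they all converge.

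\medskip\noindent\emph{Step 5. The fibres.}
The points of $\cM$ at which the fibre is singular or the bracket is degenerate form a closed invariant set. It meets $M$ in $M\setminus\Mo$. Every orbit has a limit point in $\cM\cap\{u=0,\ z=0\}$, which is proper over $\Delta$. After shrinking $\Delta$, semicontinuity of the fibre dimension shows that this set has codimension at least $4$ in every fibre, and that it is empty if $M$ is smooth. This completes the proof. \qed

\end{document}
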